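\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2cm]{geometry}
\numberwithin{equation}{section}

\newtheorem{maintheorem}{Theorem}
\newtheorem{maincorollary}[maintheorem]{Corollary}
\newtheorem*{conjecture*}{Conjecture}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\renewcommand{\Pr}{\mathbb P}
\newcommand{\E}{\mathbb E}
\renewcommand{\epsilon}{\varepsilon}
\newcommand{\cG}{\mathcal G}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cS}{\mathcal S}

\begin{document}
\title{Finding cliques in a random graph by broadcasting:\\ the greedy barrier}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The largest clique in the random graph $G(n,1/2)$ has about $2\log_2 n$ vertices, and the greedy algorithm finds one of half this size. In 1976 Karp asked whether an efficient algorithm can reach $(1+\epsilon)\log_2 n$. Negative answers are known for stable algorithms and for online algorithms. These classes leave out many standard heuristics, including the one that repeatedly picks a vertex of largest degree.

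We settle Karp's problem for algorithms in which each vertex adaptively broadcasts $n^{o(1)}$ arbitrary bits about its neighborhood. With $q$ bits per vertex and unlimited computation, such an algorithm w.h.p.\ finds no clique larger than $\log_2 n+2\log_2 q+o(\log n)$. This covers the broadcast congested clique and message passing of subpolynomial depth and width. When the messages are sums over neighborhoods we obtain the sharp trade-off: the largest clique that can be found with $n^\delta$ adaptive matrix--vector products, for fixed $0<\delta<1$, has size $(1+\delta+o(1))\log_2 n$. The proofs stop the algorithm at a moment when few possibilities remain for its output, although many pairs inside that output are still nearly unbiased.
\end{abstract}

\section{Introduction}

We study the problem of finding a large clique in the random graph $G\sim G(n,1/2)$ on vertex set $[n]$. Logarithms are to base $2$, and \emph{with high probability} (w.h.p.) means with probability $1-o(1)$ as $n\to\infty$. The clique number of $G$ is w.h.p.\ $2\log n-2\log\log n+O(1)$, see \cite{BE,Mat}. The greedy algorithm keeps a set of candidates, initially $[n]$, and repeatedly moves one candidate into the clique and discards its non-neighbors. Grimmett and McDiarmid~\cite{GM} showed that it ends with $(1+o(1))\log n$ vertices. Karp~\cite{Karp} asked whether any efficient algorithm does better by a constant factor, and the expected answer is as follows.

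\begin{conjecture*}[Karp's problem]
For every fixed $\epsilon>0$, no polynomial-time algorithm w.h.p.\ finds a clique of size $(1+\epsilon)\log n$ in $G(n,1/2)$.
\end{conjecture*}

A proof would separate P from NP, so the aim has been to verify the bound for broad classes of algorithms. Jerrum~\cite{Jer} did this for the Metropolis process with an unfavorable initial state. For independent sets in sparse random graphs, the overlap gap method of Gamarnik and Sudan~\cite{GS} led to the analogous bound for local algorithms~\cite{RV} and for low-degree polynomials~\cite{Wein}, and to limitations of graph neural networks of bounded depth~\cite{Gam}. Those arguments need the output to be stable under small changes of the input. Gamarnik, K{\i}z{\i}lda\u{g} and Warnke~\cite{GKW} pointed out that in $G(n,1/2)$ even the greedy algorithm is unstable. They proved the bound for online algorithms, which accept or reject vertices one at a time with limited look-ahead.

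Many familiar heuristics are covered by none of these results. The simplest is the \emph{degree-greedy} algorithm (see Johnson~\cite{Joh}), which always selects a candidate with the most neighbors among the candidates. It consults every pair before making its first choice. It has been analyzed on sparse random graphs~\cite{JS,Wor}, but on $G(n,1/2)$ we know of no earlier upper bound with a leading constant below $2$. Other examples are power iteration, belief propagation and graph neural networks, combined with adaptive rounding or decimation. In all of them, each vertex repeatedly reports a short summary of its neighborhood.

This feature is captured by a standard model. In a \emph{broadcast protocol} each vertex $v$ knows its neighborhood $N(v)$, and the vertices write bits on a common board. The contents of the board determine who writes next, when to stop, and what to output. A bit written by $v$ is an arbitrary function of $N(v)$ and the board. Shared random coins are allowed and computation is free. The protocol has \emph{load} $q$ if no vertex ever writes more than $q$ bits in total. For instance, $R$ rounds of the broadcast congested clique~\cite{DKO} with bandwidth $B$ have load $RB$. The same holds for $R$ layers of message passing with $B$-bit vertex states.

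The closest earlier work is of two kinds. Feige, Gamarnik, Neeman, R\'acz and Tetali~\cite{FGNRT} studied Karp's problem for algorithms that probe a limited number of pairs, and their upper bounds were improved in \cite{ABHM,CP}. For the different problem of detecting a \emph{planted} clique, Chen and Grossman~\cite{CG} proved lower bounds in a directed version of the broadcast congested clique, and Rashtchian, Woodruff, Ye and Zhu~\cite{RWYZ} proved lower bounds for linear queries.

There are two obstacles to reaching the greedy bound for broadcast protocols. First, it is not enough to bound the total amount of information. As observed in~\cite{FGNRT}, one can run the greedy algorithm until $\sqrt n$ candidates remain and then search these exhaustively. This finds a clique of size $(\frac32-o(1))\log n$ after reading only $O(n)$ bits, while a single round of broadcasting may already write $n$ bits. An argument that goes below $\frac32\log n$ must therefore use the way the bits are distributed among the vertices. Second, each pair is seen by both of its endpoints. The inputs of the vertices are thus dependent, and the law of $G$ given the board need not be a product over vertices. Our main result overcomes both obstacles.

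\begin{maintheorem}\label{thm:general}
Let $1\le q\le n$. The probability that a broadcast protocol of load $q$ outputs a clique of $G(n,1/2)$ with more than
\[ \log n+2\log q+3\log^{4/5}n \]
vertices tends to $0$ as $n\to\infty$, uniformly over all such protocols.
\end{maintheorem}

Thus no protocol of load $n^{o(1)}$ improves on the greedy algorithm by a constant factor. For fixed $0<\epsilon<1$, a clique of size $(1+\epsilon)\log n$ requires load $n^{\epsilon/2-o(1)}$, and the next theorem shows that load $n^{\epsilon+o(1)}$ suffices.

We can close this gap when the messages are sums. An \emph{additive query} consists of a vertex $v$, a finite commutative monoid $(\Gamma,+)$ and a map $w:[n]\to\Gamma$. The vertex $v$ answers by writing $\sum_{x\in N(v)}w(x)$, using $\lceil\log|\Gamma|\rceil$ bits. A protocol is \emph{additive} if it consists of such queries, each chosen on the basis of the board. Degrees into a set, maxima over a neighborhood and linear sketches of a neighborhood are all additive. So is the matrix--vector model of \cite{SWYZ,RWYZ}, where one multiplies the adjacency matrix by adaptively chosen integer vectors with polynomially bounded entries. Each such product adds $O(\log n)$ to the load. (Some bound on the entries is needed, since one product with $(1,2,4,\ldots)$ reveals the graph.)

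\begin{maintheorem}\label{thm:additive}
Let $1\le q\le n$. An additive protocol of load $q$ w.h.p.\ outputs no clique with more than $\log n+\log q+2\log^{4/5}n$ vertices. If $q\ge\log^2n$, then some additive protocol of load $q$ w.h.p.\ finds a clique with $\log n+\log q-O(\log\log n)$ vertices. For fixed $0<\delta<1$, the largest clique that can be found w.h.p.\ with $n^\delta$ adaptive matrix--vector products has size $(1+\delta+o(1))\log n$.
\end{maintheorem}

Our probability bounds are small enough to survive a superpolynomial number of restarts. We record the consequence for the degree-greedy algorithm, with ties broken by label or at random. Starting it from a clique $K$ means taking the common neighbors of $K$ as the initial candidates.

\begin{maincorollary}\label{cor:degree}
The degree-greedy algorithm w.h.p.\ finds a clique of size $(1+o(1))\log n$ in $G(n,1/2)$. For any $\sigma=o(\log n)$, w.h.p.\ this holds simultaneously for the runs started from all cliques of size at most $\sigma$.
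\end{maincorollary}

Section~\ref{sec:outline} describes the approach, states the probability estimates (Theorem~\ref{thm:tail}) and derives the three results above from them. The estimates are proved in Section~\ref{sec:proof}.

\section{Fixed Pairs and Free Pairs}\label{sec:outline}

Throughout the paper $n$ is large, and we set
\[ \ell=\log n\,,\qquad h=\lceil \ell\rceil\,,\qquad s=\lceil\sqrt{\ell}\,\rceil\,,\qquad \theta=2^{-(1-1/\ell)}\,. \]
Constants implicit in $O(\cdot)$ in Section~\ref{sec:proof} are absolute.

Suppose that the output clique contains disjoint sets $I$ and $U$ with $|I|=h$ and $|U|=u$. Suppose also that at some moment $I$ is known to lie in a set $Q$ of about $q$ vertices, while most pairs inside $U$ are still nearly unbiased. \emph{Every} set of $q$ vertices in a typical graph contains at most about $2^{\frac12\log^2q}$ cliques of size $h$, and each of these has only polylogarithmically many common neighbors. So there are about $2^{\frac12\log^2q}$ possibilities for $(I,U)$. Each is completed to a clique with probability at most about $2^{-u^2/2}$, and success is unlikely once $u$ exceeds $\log q$. Taking a first moment at an intermediate time is the strategy of~\cite{FGNRT}, and a stopping time at which a partial solution reaches a critical size is used in~\cite{GKW}. A broadcast protocol has neither probed pairs nor a partial solution, so our task is to construct substitutes for both.

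To this end we refine the information on the board, so that some pairs become \emph{fixed} and the other, \emph{free}, pairs are nearly unbiased. We use the density-restoring partition of G\"o\"os, Pitassi and Watson~\cite{GPW} (see also~\cite{GLMWZ}), with an added cleaning step. That step turns the bound on the load into a bound on the number of fixed pairs inside every vertex set. The fixed pairs can then be oriented with all out-degrees at most $q\ell^{O(1)}$. If a part of the output contains many fixed pairs, then one of its vertices points to $s$ others, and naming that one vertex places all $s$ of them in a small set. Repeating this $h/s$ times produces $Q$ at negligible cost. The delicate point is to choose the time and the set $U$ so that $Q$ can be computed without learning the pairs inside $U$. The outcome is the following.

\begin{theorem}\label{thm:tail}
There is an absolute constant $C$ such that the following holds for large $n$. Let $1\le q\le n$ and $1\le u\le 2\ell$ be integers, and put
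\[ \rho=2^{-\frac12(u^2-\log^2q)}\,. \]
\begin{enumerate}
\item[\rm(i)] A broadcast protocol of load $q$ outputs a clique of size at least $h+2u$ with probability at most $\rho\,2^{C\ell^{3/2}\log\ell}$.
\item[\rm(ii)] An additive protocol of load $q$ outputs a clique of size at least $h+u$ with probability at most $\rho\,2^{C\ell^{3/2}\log\ell}$.
\item[\rm(iii)] If $q\ge\ell^2$, there is an additive protocol of load $q$, consisting of at most $q$ products with standard basis vectors, that w.h.p.\ outputs a clique of size at least $\ell+\log q-C\log\ell$. If also $u\ge\log q$, its clique has size at least $h+u$ with probability at least $\rho\,2^{-C\ell\log\ell}$.
\end{enumerate}
\end{theorem}

For Theorems~\ref{thm:general} and~\ref{thm:additive}, take $u=\lceil\log q+\ell^{4/5}\rceil$. Then $u^2-\log^2q\ge\ell^{8/5}$, so the bounds in (i) and (ii) tend to $0$. The algorithm in Theorem~\ref{thm:additive} is the one in (iii). The statement on matrix--vector products follows, since $n^\delta$ products form an additive protocol of load $O(n^\delta\ell)$, with $\Gamma$ a cyclic group of polynomial order.

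For Corollary~\ref{cor:degree}, fix $0<\epsilon<1$ and a set $K$ of at most $\sigma$ vertices. The initial candidates are found with $|K|$ bits per vertex. Each later step needs one degree and one adjacency bit from each vertex. Hence the run, stopped when it holds $\lceil(1+\epsilon)\ell\rceil$ vertices, is an additive protocol of load $O(\ell^2)$. By (ii), it reaches a clique of that size with probability at most $2^{-(\epsilon^2/2-o(1))\ell^2}$, and there are only $2^{o(\ell^2)}$ sets $K$. In the other direction, every run ends in a maximal clique. The expected number of sets of at most $(1-\epsilon)\ell$ vertices with no common neighbor is at most $n^{\ell}(1-n^{\epsilon-1})^{n-\ell}=o(1)$, so w.h.p.\ no maximal clique is that small.

Parts (ii) and (iii) determine the best success probability of additive protocols up to a factor $2^{o(\ell^2)}$. For general protocols of load $n^\delta$ with fixed $0<\delta<1$, our bounds on the leading constant are $1+\delta$ and $\min\{1+2\delta,2\}$, and we have not determined its value. The conjecture for arbitrary polynomial-time algorithms remains open.

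\section{Proof of Theorem~\ref{thm:tail}}\label{sec:proof}

We begin with reductions common to (i) and (ii). Put $k=h+2u$ in case (i) and $k=h+u$ in case (ii), so that $k\le6\ell$. We may assume that $u\ge2s+1$, since otherwise the claimed bound exceeds $1$. By fixing the coins we may assume that the protocol is deterministic. We may also assume that its output $S$ always has exactly $k$ vertices. At the end we let the vertices of $S$ write the status of every pair in $S$. These are one-bit additive queries, and they add at most $k$ to the load.

Let $r=k^2$. Given a coloring $c:[n]\to[r]$, call a set \emph{rainbow} if its vertices have distinct colors. A uniformly random coloring makes a given $k$-set rainbow with probability at least $1-\binom k2/r\ge\frac12$. We can therefore fix $c$ so that the event
\[ \cS=\{S\mbox{ is a rainbow clique of }G\} \]
has at least half the probability that $S$ is a clique. It is enough to bound $\Pr(\cS)$.

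In case (ii) we make one more change. Instead of writing $\sum_{x\in N(v)}w(x)$, the vertex $v$ writes the $r$ partial sums over its neighbors of each color. These determine the original answer, so the protocol can continue as before and has the same output. Splitting linear queries in this way, so that the pairs of a clique are held by different parties, is an idea used in~\cite{RWYZ}.

In both cases the modified protocol has load
\[ L=r(q+k)\le q\ell^4 \]
and writes at most $T=n^3$ bits. For $0\le t\le T$, let $\Pi_t=\Pi_t(G)$ consist of the first $t$ bits on the board, or of all bits if the protocol stops earlier.

\subsection{Cliques inside a small set ($Q$)}

Let $\lambda=\lceil\ell^4\rceil$. Call a graph on $[n]$ \emph{typical} if it has the following two properties.
\begin{enumerate}
\item[(T1)] For every set $Z$ with $|Z|\ge\lambda$, fewer than $\lambda$ vertices have more than $\theta|Z|$ neighbors in $Z$.
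\item[(T2)] Every set of $h$ vertices has fewer than $\lambda$ common neighbors.
\end{enumerate}
We claim that
\begin{equation}\label{eq:typical}
\Pr(G\mbox{ is not typical})\le2^{-\ell^3}\,.
\end{equation}
For (T1), fix $Z$ and a set $B$ of $\lambda$ vertices. The sum $\sum_{v\in B}|N(v)\cap Z|$ is a combination of independent edge indicators with coefficients in $\{0,1,2\}$. Its mean is at most $\lambda|Z|/2$, and the squares of the coefficients add up to at most $2\lambda|Z|$. Since $\theta-\frac12\ge\frac1{3\ell}$, Hoeffding's inequality shows that the sum exceeds $\theta\lambda|Z|$ with probability at most $\exp(-\lambda|Z|/(9\ell^2))$. So (T1) fails with probability at most $\sum_{z\ge\lambda}n^{2z}e^{-\ell^2z/9}\le2^{-\ell^4}$. Property (T2) fails with probability at most $n^h\binom n\lambda2^{-h\lambda}\le n^h/\lambda!\le2^{-\ell^4}$. This gives~\eqref{eq:typical}.

From now on $(I,U)$ always denotes a pair of disjoint vertex sets with $|I|=h$ and $|U|=u$. Call such a pair \emph{open} if $I$ is a clique and every vertex of $U$ is adjacent to all of $I$. The next lemma is an application of the counting method of Kleitman and Winston~\cite{KW}.

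\begin{lemma}\label{lem:count}
In a typical graph, for every nonempty set $Q$, the number of open pairs $(I,U)$ with $I\subseteq Q$ is at most $2^{\frac12\log^2|Q|+O(\ell\log\ell)}$.
\end{lemma}

\begin{proof}
Given a clique $I\subseteq Q$, we select vertices $v_1,v_2,\ldots$ of $I$ and define sets $Z_i\supseteq I\setminus\{v_1,\ldots,v_i\}$, starting from $Z_0=Q$. If $|Z_i|<\lambda$, put $B_i=Z_i$. Otherwise let $B_i$ be the set of vertices with more than $\theta|Z_i|$ neighbors in $Z_i$. In either case $|B_i|<\lambda$. If all unselected vertices of $I$ lie in $B_i$, stop. If not, let $v_{i+1}$ be an unselected vertex of $I$ outside $B_i$ and put $Z_{i+1}=Z_i\cap N(v_{i+1})$. Then $|Z_{i+1}|\le\theta|Z_i|$.

The sets $Z_i$ and $B_i$ are determined by $v_1,\ldots,v_i$, and $v_{i+1}\in Z_i$. With $x=\log|Q|$, the number of possible sequences of a given length $j\le h$ is thus at most
\[ \prod_{i=0}^{j-1}\theta^i|Q|=2^{jx-(1-1/\ell)\binom j2}\le2^{jx-j^2/2+O(\ell)}\le2^{x^2/2+O(\ell)}\,. \]
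If the selection stops after $j$ steps, the rest of $I$ lies in $B_j$ and can be chosen in at most $\lambda^h$ ways. By (T2) there are then at most $\lambda^u$ choices for $U$. Summing over $j$ completes the proof.
\end{proof}

Both upper bounds will be reduced to the following first moment estimate.

\begin{lemma}\label{lem:first}
Let $\cG$ be a $\sigma$-field and let $K\ge1$. Let $\cQ$ be a $\cG$-measurable family of at most $K$ vertex sets, each of size at most $q\ell^9$. Let $\cP$ be a $\cG$-measurable family of pairs such that, for each $(I,U)\in\cP$, the set $I$ is contained in a member of $\cQ$ and
\begin{equation}\label{eq:gain}
\Pr\big(I\cup U\mbox{ is a clique}\mid\cG\big)\le\theta^{\binom u2-2su}\;\Pr\big((I,U)\mbox{ is open}\mid\cG\big)\,.
\end{equation}
Then the probability that $I\cup U$ is a clique for some $(I,U)\in\cP$ is at most $K\rho\,2^{O(\ell^{3/2})}$.
\end{lemma}

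\begin{proof}
Sum~\eqref{eq:gain} over $\cP$ and take expectations. The probability in question is at most
\[ \theta^{\binom u2-2su}\;\E\big|\{(I,U)\in\cP:(I,U)\mbox{ is open}\}\big|\,. \]
The first factor is $2^{-u^2/2+O(\ell^{3/2})}$. By Lemma~\ref{lem:count} and~\eqref{eq:typical}, the expectation is at most
\[ K\,2^{\frac12(\log q+9\log\ell)^2+O(\ell\log\ell)}+n^{h+u}2^{-\ell^3}\le K\,2^{\frac12\log^2q+O(\ell\log\ell)}\,. \qedhere \]
\end{proof}

\subsection{Fixed pairs ($J_{E,t}$)}

Let $E$ be a set of pairs of vertices. For $W\subseteq[n]$ write $E[W]$ for the set of pairs of $E$ that lie inside $W$. A \emph{$W$-slice} is a subcube of $\{0,1\}^E$ obtained by prescribing all coordinates outside $E[W]$. Put $b=2q\ell^4$.

We partition an arbitrary set $X\subseteq\{0,1\}^E$ into \emph{pieces} and a \emph{residue}. Start with $Y=X$ and repeat the following while $Y$ is nonempty.
\begin{enumerate}
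\item[(a)] If there are a nonempty set $W$ and a $W$-slice $\Sigma$ with $0<|Y\cap\Sigma|<2^{-b|W|}|\Sigma|$, move $Y\cap\Sigma$ from $Y$ to the residue.
\item[(b)] Otherwise choose $J\subseteq E$ and $a\in\{0,1\}^J$ to maximize $\theta^{-|J|}\,|\{y\in Y:y|_J=a\}|$. Remove the set $P=\{y\in Y:y|_J=a\}$ from $Y$ and declare it a piece, with set of \emph{fixed pairs} $J(P)=J$.
\end{enumerate}
All choices are made by a deterministic rule, so the partition depends only on $E$ and $X$. The pieces and the residue are together called the \emph{classes} of $X$. If $X=\{0,1\}^E$, there is a single piece and it has no fixed pairs.

\begin{lemma}\label{lem:piece}
Let $P$ be a piece and let $J=J(P)$.
\begin{enumerate}
\item[\rm(1)] If $y$ is uniform on $P$ and $F\subseteq E\setminus J$, then $\Pr(y_e=1\mbox{ for all }e\in F)\le\theta^{|F|}$.
\item[\rm(2)] The graph $J$ has an orientation with all out-degrees at most $4q\ell^5$.
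\end{enumerate}
\end{lemma}

\begin{proof}
Let $Y$ and $a$ be as in the step that created $P$. If (1) failed, then extending $a$ by ones on $F$ would contradict maximality.

For (2), fix a nonempty set $W$, and let $P'$ consist of all $y\in Y$ that agree with $a$ on $J\setminus J[W]$. Maximality gives
\[ |P'|\le\theta^{-|J[W]|}\,|P|\,. \]
The condition defining $P'$ involves no pair inside $W$, so $P'$ is a disjoint union of nonempty sets $Y\cap\Sigma$ with $\Sigma$ a $W$-slice. Since (a) did not apply, each of them has at least $2^{-b|W|}|\Sigma|$ elements. At most $2^{-|J[W]|}|\Sigma|$ of these elements belong to $P$. Therefore
\[ |P|\le2^{b|W|-|J[W]|}\,|P'|\,. \]
The two inequalities yield $|J[W]|\le b\ell|W|$. Hence every nonempty vertex set contains a vertex with at most $2b\ell=4q\ell^5$ $J$-neighbors in that set. Delete such vertices one after another, and orient each pair away from the endpoint deleted first.
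\end{proof}

We now apply this partition to the protocol. For $y\in\{0,1\}^E$, let $G^y$ be the graph that agrees with $y$ on $E$ and with $G$ elsewhere. Define the \emph{fiber}
\[ X_{E,t}=\big\{y\in\{0,1\}^E:\Pi_t(G^y)=\Pi_t(G)\big\}\,. \]
It contains $G|_E$, and it is determined by $\Pi_t$ and the restriction of $G$ to the pairs outside $E$. Call $(E,t)$ \emph{bad} if $G|_E$ lies in the residue of $X_{E,t}$, and in that case put $J_{E,t}=\emptyset$. Otherwise let $J_{E,t}$ be the set of fixed pairs of the piece containing $G|_E$. Let $D_{E,t}$ be an orientation of $J_{E,t}$ as in Lemma~\ref{lem:piece}, again chosen by a deterministic rule. Thus $D_{E,t}$ is a function of $E$, $X_{E,t}$ and $G|_E$ alone.

At the start $J_{E,0}=\emptyset$. At the end, if $S$ is a clique, then the board certifies every pair of $S$, so all members of $X_{E,T}$ equal $1$ on $E[S]$. As $\theta<1$, part (1) of Lemma~\ref{lem:piece} shows that
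\begin{equation}\label{eq:end}
E[S]\subseteq J_{E,T}\qquad\mbox{if $S$ is a clique and $(E,T)$ is not bad.}
\end{equation}

\begin{lemma}\label{lem:bad}
For every $E$ and $t$, the probability that $(E,t)$ is bad is at most $2^{-\ell^4/2}$.
\end{lemma}

\begin{proof}
Fix a nonempty set $W$ and condition on $G$ outside $E[W]$. Then $G|_E$ is uniform on a $W$-slice $\Sigma$, and the neighborhoods of all vertices outside $W$ are known. The whole board can now be reconstructed from the sequence of bits written by vertices of $W$, padded with zeros to length $L|W|$. So $\Pi_t$, and with it $X_{E,t}$, takes at most $2^{L|W|}$ values.

For each value of $X_{E,t}$, step (a) is applied to $(W,\Sigma)$ at most once, and it removes less than a $2^{-b|W|}$ fraction of $\Sigma$. Consequently $G|_E$ is moved to the residue by a step that uses $W$ with probability at most $2^{(L-b)|W|}\le2^{-\ell^4|W|}$. Summing over $W$ gives at most $\sum_{j\ge1}(n2^{-\ell^4})^j\le2^{-\ell^4/2}$.
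\end{proof}

\subsection{General protocols ($k=h+2u$)}

For a set $A$ of $u$ colors, let $V_A=c^{-1}(A)$ and let $E_A$ be the set of all pairs inside $V_A$. We write $X_{A,t}$, $J_{A,t}$ and $D_{A,t}$ for the objects associated with $E_A$. There are at most $r^u=2^{O(\ell\log\ell)}$ sets $A$. By Lemma~\ref{lem:bad}, the probability that some $(E_A,t)$ is bad is at most $2^{-\ell^3}$.

The following locality property takes the place of independence between the vertices.

\begin{lemma}\label{lem:local}
The oriented graph $D_{A,t}$ is determined by $\Pi_t$ and the neighborhoods of the vertices in $V_A$. Moreover, $D_{A,t}=D_{A,t-1}$ unless the $t$-th bit is written by a vertex of $V_A$.
\end{lemma}

\begin{proof}
A graph produces $\Pi_t$ exactly when, for every vertex $v$, each bit of $\Pi_t$ due to $v$ is the bit that $v$ would write given its neighborhood and the preceding bits. For $y\in\{0,1\}^{E_A}$, a vertex outside $V_A$ has the same neighborhood in $G^y$ as in $G$, so its condition holds automatically. The neighborhood in $G^y$ of a vertex in $V_A$ is determined by $y$ and its neighborhood in $G$. Hence the stated data determine $X_{A,t}$. They also determine $G|_{E_A}$, which proves the first assertion. If there is no $t$-th bit, or if it is written by a vertex outside $V_A$, then no new condition is imposed on $y$, and $X_{A,t}=X_{A,t-1}$.
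\end{proof}

Fix a set $B$ of $u$ colors and a time $t$. Let $\cG_{B,t}$ be generated by $\Pi_t$, the restriction of $G$ to the pairs outside $E_B$, and the class of $X_{B,t}$ that contains $G|_{E_B}$. Given $\cG_{B,t}$, the restriction $G|_{E_B}$ is uniform on that class.

Write $N^+_D(v)$ for the out-neighborhood of $v$ in an oriented graph $D$. Let $\cQ_{B,t}$ consist of all unions of at most $\lceil h/s\rceil$ sets of the form
\[ N^+_{D_{A,t'}}(v)\,,\qquad\mbox{where } |A|=u,\quad A\cap B=\emptyset,\quad t'\le t,\quad v\in[n]\,. \]
When $A\cap B=\emptyset$, no pair of $E_B$ meets $V_A$. So $\cQ_{B,t}$ is $\cG_{B,t}$-measurable by Lemma~\ref{lem:local}. Its members have size at most $q\ell^9$, and their number is at most
\[ \big(1+r^u(T+1)n\big)^{\lceil h/s\rceil}=2^{O(\ell^{3/2}\log\ell)}\,. \]

If $(E_B,t)$ is bad, put $\cP_{B,t}=\emptyset$. Otherwise let $\cP_{B,t}$ consist of the pairs $(I,U)$ such that
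\begin{itemize}
\item $I$ is disjoint from $V_B$ and is contained in a member of $\cQ_{B,t}$;
\item $U\subseteq V_B$, and $U$ contains at most $2su$ pairs of $J_{B,t}$.
\end{itemize}
This family is $\cG_{B,t}$-measurable. Whether such a pair is open does not depend on $E_B$, so it is determined by $\cG_{B,t}$. Part (1) of Lemma~\ref{lem:piece}, applied to the free pairs inside $U$, now gives~\eqref{eq:gain}. It remains to show that a successful run produces a clique in one of these families.

\begin{lemma}\label{lem:last}
If $\cS$ holds and no $(E_A,t)$ is bad, then there are $B$, $t$ and $(I,U)\in\cP_{B,t}$ with $I\cup U\subseteq S$.
\end{lemma}

\begin{proof}
For a $u$-subset $U'$ of $S$, let $\tau(U')$ be the first time $t$ at which some vertex of $U'$ has at least $s$ out-neighbors inside $U'$ in $D_{c(U'),t}$. There are no fixed pairs at time $0$. By~\eqref{eq:end}, all pairs of $U'$ are fixed at time $T$, so at that time some vertex has at least $(u-1)/2\ge s$ out-neighbors in $U'$. Thus $1\le\tau(U')\le T$.

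Choose a $u$-subset $U$ of $S$ for which $\tau(U)$ is \emph{largest}, and put $B=c(U)$ and $t=\tau(U)-1$. Then $U$ contains fewer than $su$ pairs of $J_{B,t}$.

Let $U'$ be any $u$-subset of $S\setminus U$. Since $S$ is rainbow, $c(U')$ is disjoint from $B$. By Lemma~\ref{lem:local}, the bit at time $\tau(U)$ is written by a vertex of $V_B$, and the bit at time $\tau(U')$ by a vertex of $V_{c(U')}$. These two times are therefore different, and the choice of $U$ gives $\tau(U')\le t$.

We now mark vertices among the $h+u$ vertices of $S\setminus U$. While fewer than $h$ are marked, choose a set $U'$ of $u$ unmarked ones. Take a vertex with at least $s$ out-neighbors inside $U'$ in $D_{c(U'),\tau(U')}$, and mark those out-neighbors. After at most $\lceil h/s\rceil$ rounds, at least $h$ vertices are marked, and they all lie in one member of $\cQ_{B,t}$. Let $I$ consist of $h$ of them. As $S$ is rainbow, $I$ is disjoint from $V_B$, so $(I,U)\in\cP_{B,t}$.
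\end{proof}

Applying Lemma~\ref{lem:first} for each $B$ and $t$, we conclude that
\[ \Pr(\cS)\le2^{-\ell^3}+r^u(T+1)\,\rho\,2^{O(\ell^{3/2}\log\ell)}\le\rho\,2^{O(\ell^{3/2}\log\ell)}\,, \]
where the last step uses $\rho\ge2^{-2\ell^2}$. This proves (i).

\subsection{Additive protocols ($k=h+u$)}

The marking procedure above leaves up to $u$ vertices unused, which accounts for the factor $2$ in Theorem~\ref{thm:general}. For additive protocols we can treat each pair of $S$ separately and avoid this loss.

For $1\le i\le j\le r$, the pairs whose endpoints have colors $i$ and $j$ form a \emph{block}. By Lemma~\ref{lem:bad}, the probability that $(E,t)$ is bad for some block $E$ and some $t$ is at most $2^{-\ell^3}$.

Recall that every query has been split by color. Given the earlier bits, each new bit is thus a function of the restriction of $G$ to one block, and the earlier bits determine which block this is. By induction on $t$, the set of graphs that produce $\Pi_t$ is a product over the blocks, and each step changes at most one factor. The factor belonging to a block $E$ is exactly $X_{E,t}$.

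Let $\cG_t$ be generated by $\Pi_t$ and, for every block $E$, the class of $X_{E,t}$ that contains $G|_E$. Given $\cG_t$, the restrictions of $G$ to the blocks are independent, and each is uniform on its class. Let $D_t$ be the union of the oriented graphs $D_{E,t}$ over all blocks. It is $\cG_t$-measurable. A vertex meets at most $r$ blocks, so $D_t$ has out-degrees at most $4rq\ell^5$. Writing $N^+_D(R)=\bigcup_{v\in R}N^+_D(v)$, define
\[ \cQ_t=\big\{R\cup N^+_{D_t}(R):R\subseteq[n],\ |R|\le2k/s+1\big\}\,. \]
This family has $2^{O(\ell^{3/2})}$ members, each of size at most $q\ell^9$.

If $(E,t)$ is bad for some block $E$, put $\cP_t=\emptyset$. Otherwise let $\cP_t$ consist of the pairs $(I,U)$ such that $I\cup U$ is rainbow, $I$ is contained in a member of $\cQ_t$, and $U$ contains at most $2su$ arcs of $D_t$. Distinct pairs of a rainbow set lie in distinct blocks, so their edge indicators are independent given $\cG_t$. By Lemma~\ref{lem:piece}, a pair that carries no arc of $D_t$ is an edge with conditional probability at most $\theta$. Hence~\eqref{eq:gain} holds for $\cP_t$.

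\begin{lemma}\label{lem:cross}
If $\cS$ holds and no $(E,t)$ with $E$ a block is bad, then there are $t$ and $(I,U)\in\cP_t$ with $I\cup U=S$.
\end{lemma}

\begin{proof}
Let $H_t$ be the oriented graph that $D_t$ induces on $S$. A step changes $D_{E,t}$ for at most one block $E$, and that block contains at most one pair of $S$. So $H_{t-1}$ and $H_t$ differ on at most one pair.

For each $t$, choose $R_t\subseteq S$ to maximize $|N^+_{H_t}(R)|-s|R|$, and put $M_t=N^+_{H_t}(R_t)$. Comparison with the empty set gives $|R_t|\le k/s$. Comparison with $R_t\cup\{v\}$ gives
\begin{equation}\label{eq:cover}
\big|N^+_{H_t}(v)\setminus M_t\big|\le s\qquad\mbox{for all }v\in S\,.
\end{equation}
We have $M_0=\emptyset$. By~\eqref{eq:end}, $H_T$ is a tournament, so~\eqref{eq:cover} forces $|S\setminus M_T|\le2s+1\le u$. In other words $|M_T|\ge h$.

Let $t\ge1$ be the first time with $|M_t|\ge h$. Choose a set $I$ of size $h$ with
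\[ M_{t-1}\subseteq I\subseteq M_{t-1}\cup M_t\,, \]
and put $U=S\setminus I$. At most one arc of $H_{t-1}$ is missing from $H_t$, so at most one vertex of $M_{t-1}$ lies outside $N^+_{D_t}(R_{t-1})$. Let $R$ consist of $R_{t-1}\cup R_t$ and this vertex, if it exists. Then $I\subseteq R\cup N^+_{D_t}(R)\in\cQ_t$.

Finally, $U$ is disjoint from $M_{t-1}$. By~\eqref{eq:cover} it contains at most $su$ arcs of $H_{t-1}$, and hence at most $su+1\le2su$ arcs of $H_t$. Therefore $(I,U)\in\cP_t$.
\end{proof}

Lemma~\ref{lem:first} and a sum over $t$ now give $\Pr(\cS)\le2^{-\ell^3}+(T+1)\rho\,2^{O(\ell^{3/2})}\le\rho\,2^{O(\ell^{3/2})}$, which proves (ii).

\subsection{The matching algorithm}

We use the greedy algorithm followed by exhaustive search, as in~\cite{FGNRT}. Let $q\ge\ell^2$, and put $j=\lfloor\log(n/q)\rfloor$ and $m=\lfloor q/2\rfloor$. Perform $j$ greedy steps and then choose $m$ of the remaining candidates, giving up if there are too few. Learn their neighborhoods, and add a largest clique among them to the $j$ selected vertices. Learning one neighborhood takes one product with a standard basis vector, to which every vertex contributes one bit. So the number of products and the load are both at most $j+m\le q$.

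To analyze the greedy steps, give each vertex $j$ independent fair bits. If the vertex is still a candidate when the $i$-th vertex is selected, use its $i$-th bit as its adjacency to that vertex. The number of vertices whose bits all equal $1$ is binomial with mean $n2^{-j}\ge q$, so w.h.p.\ it is at least $3q/4\ge m+j$. These vertices are never discarded. Hence w.h.p.\ all $j$ steps can be made and at least $m$ candidates remain.

No pair between remaining candidates has been examined, so the $m$ chosen candidates induce a copy of $G(m,1/2)$. Its clique number is w.h.p.\ $2\log m-O(\log\log m)$ by \cite{BE,Mat}. The output thus has size $\ell+\log q-O(\log\ell)$ w.h.p.

Now suppose that $u\ge\log q$, and put $z=h+u-j$. Then $z=u+\log q+O(1)$ and $2\log m+1\le z\le m$. Let $\xi$ be the number of $z$-cliques in $G(m,1/2)$. Classifying a second clique by the number $i$ of its vertices outside a first one, we get
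\[ \frac{\E\xi^2}{\E\xi}=\sum_{i=0}^z\binom zi\binom{m-z}i2^{-i(2z-i-1)/2}\le\sum_{i=0}^z\binom zi\Big(m\,2^{-(z-1)/2}\Big)^i\le2^z\,. \]
By the Cauchy--Schwarz inequality,
\[ \Pr(\xi>0)\ge\frac{(\E\xi)^2}{\E\xi^2}\ge\Big(\frac m{2z}\Big)^z2^{-z^2/2}=2^{z\log q-z^2/2-O(\ell\log\ell)}=\rho\,2^{-O(\ell\log\ell)}\,. \]
On this event the output has at least $j+z=h+u$ vertices. This establishes (iii), and with it Theorem~\ref{thm:tail}. \qed

\end{document}
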